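# Atmospheric muons and neutrinos away from the vertical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low-energy atmospheric neutrino (AN) fluxes are validated mainly against muons measured near the vertical, and the step to the whole sky is left to a hadronic model. We replace this step by bounds that need no model of the production angles. For an isotropic, sufficiently steep primary spectrum, the muon production profile is the distribution of the support function of a random polygon. As a result, a one-dimensional calculation that fits the vertical data gives only a lower limit on the meson-decay neutrino flux. Data in finitely many directions determine neutrino rates with a second-order error bound. For a production layer near 20 km we obtain explicit, nearly optimal constants. Three-dimensional effects raise the all-direction flux by at most 12%, yet the bias of a vertical calibration has no upper limit. For any forward angular distribution, one direction at 71° fixes the all-direction flux to ±5.4%, and two directions at 47° and 80° fix it to ±1.3%.

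## 1 Introduction

Naumov (2002), extending Fiorentini et al. (2001), compared the one-dimensional (1D) code CORT with a large set of muon data and argued that the agreement supports a low sub-GeV AN flux. The three-dimensional (3D) FLUKA flux exceeds it by 17–45% below 0.5 GeV. About 10% at most was ascribed to 3D effects, and the rest to the hadronic models. The balloon data in that comparison were taken within about 20° of the vertical.

Muon calibration has since become standard, both in 1D (Yáñez and Fedynitch, 2023) and in 3D Monte Carlo calculations (Honda et al., 2019; Cheng et al., 2026). Accelerator tuning gives 7–9% below 1 GeV (Sato et al., 2026), and angular cascade equations can be solved numerically (Kozynets et al., 2023). In these approaches the production angles are either neglected or taken from an interaction model. Honda et al. (2019) estimate the resulting error by rescaling the angles by ±20%.

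The closest analytic work is that of Battistoni et al. (2000) and Lipari (2000). They found the horizontal enhancement and derived the zenith distribution for a thin layer and a fixed emission angle. Battistoni et al. also suggested measuring muons away from the vertical.

The aim of the present paper is to establish what data in given directions imply for the other directions, for all hadronic models at once. We know of no earlier bounds of this kind. Our numbers follow from the displayed formulae and involve no simulation.

## 2 The transport equations

For hadrons we take the atmosphere to be locally flat and semi-infinite. Let $X$ be the vertical depth, $\mathbf n$ the downward vertical, $\boldsymbol\omega$ the direction of motion, and $\cos\psi=\mathbf n\cdot\boldsymbol\omega$. The label $a$ denotes hadron type and energy. For an isotropic primary spectrum $J(a)$, the hadron intensity obeys

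$$
\cos\psi\,\partial_XN=-N/\lambda+\mathcal K(N/\lambda),\qquad N|_{X=0}=J\quad\text{for }\cos\psi>0. \tag{1}
$$

Here $\lambda(a)$ is the collision length. The integral operator $\mathcal K$ has a nonnegative kernel $K(a,a',\boldsymbol\omega\cdot\boldsymbol\omega')$, which may include elastic and ionizing collisions. The physical solution is the sum over the number of collisions.

Far below the pion critical energy of 115 GeV, mesons decay before crossing appreciable matter. The production of a given secondary per unit depth and solid angle is then

$$
S(\psi,X)=\mathcal Y(N/\lambda), \tag{2}
$$

where $\mathcal Y$ is another nonnegative, rotation-invariant operator. The secondary may be a muon of given momentum and helicity, its parent pion, or a neutrino from meson decay. We write

$$
C(\psi,X)=\int_X^\infty S(\psi,X')\,dX',\qquad Q(\psi)=C(\psi,0).
$$

By a *hadronic model* we mean any choice of $\lambda$, $\mathcal K$ and $\mathcal Y$ for which the collision series converge and the depth moments are finite.

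Muon spectra measured as a function of depth in one direction give $S$ in that direction, through the muon kinetic equation. We grant the usual premise of muon calibration (Perkins, 1994), that this also fixes neutrino production in the same direction. The decay angles are small, since a neutrino has a transverse momentum of at most 30 MeV/c relative to a parent pion and 53 MeV/c relative to a parent muon. Our subject is the passage to other directions.

## 3 Primary spectrum and hadronic interactions

We use two exact representations of the solution. The first requires

$$
\mathcal K(J/\lambda)\le J/\lambda . \tag{3}
$$

This says that the 1D hadron intensity does not grow just below the top of the atmosphere. It holds for a power-law nucleon spectrum with spectrum-weighted moment $Z_{NN}<1$. It fails below a geomagnetic cutoff, and may fail where solar modulation flattens the spectrum.

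Follow the ancestors of a secondary backwards, in an infinite medium:

- Draw the direction and state $(\boldsymbol\omega_1,a_1)$ of its parent hadron with weight given by the kernel of $\mathcal Y$ times $J/\lambda$. The total weight is $S_0=\mathcal Y(J/\lambda)$.
- At step $j$, draw an exponentially distributed path $t_j$ with mean $\lambda(a_j)$.
- Pass from $(\boldsymbol\omega,a)$ to the next ancestor $(\boldsymbol\omega',a')$ with density $p=K\,\lambda(a)J(a')/[\lambda(a')J(a)]$. By (3), $p$ integrates to at most one. Stop with the remaining probability.

This defines a random polygon with vertices $\mathbf y_0=0$ and $\mathbf y_j=\mathbf y_{j-1}+t_j\boldsymbol\omega_j$. Let $h(\mathbf n)=\max_{j\ge0}\mathbf n\cdot\mathbf y_j$ be its support function. Then

$$
S(\psi,X)=S_0\Pr\{h(\mathbf n)>X\},\qquad C(\psi,X)=S_0\big\langle (h(\mathbf n)-X)_+\big\rangle . \tag{4}
$$

To prove this, integrate (1) along a ray and put $\eta=N/J$. With $X_t=X-t\cos\psi$,

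$$
\eta(X,\boldsymbol\omega,a)=\int_0^\infty\frac{dt}{\lambda}\,e^{-t/\lambda}\Big[\mathbf 1_{X_t<0}+\mathbf 1_{X_t\ge0}\int p\,\eta(X_t,\boldsymbol\omega',a')\,d\boldsymbol\omega'da'\Big].
$$

The iterative solution is the probability that the backward chain leaves the atmosphere before it stops. Vertex $j$ lies at depth $X-\mathbf n\cdot\mathbf y_j$, so the chain leaves exactly when $h(\mathbf n)>X$. Equation (2) then gives (4). All generations, and the escape of hadrons through the top, are included.

The law of the polygon does not involve $\mathbf n$ and is symmetric about $\boldsymbol\omega$. We may therefore fix $\boldsymbol\omega=\mathbf e_3$ and vary $\mathbf n=\mathbf e_3\cos\psi+\mathbf e_1\sin\psi$. (The links between absorbed flux, random-walk maxima and support functions are known in statistical physics; see Majumdar et al., 2006, 2010.)

The second representation does not need (3). Integrating (1) over depth gives

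$$
\int_0^\infty (N/\lambda)\,dX=\sum_{j\ge0}\mathcal K^j\big(\cos\psi\,N|_{X=0}\big).
$$

The boundary term is $J(\cos\psi)_+$ minus the current of upward-going (albedo) hadrons. Each $\mathcal Y\mathcal K^j$ is rotation invariant, so

$$
Q(\psi)=\int dW(\alpha)\,\big\langle(\cos\psi\cos\alpha+\sin\psi\sin\alpha\cos\varphi)_+\big\rangle_\varphi-Q_{\rm alb}(\psi). \tag{5}
$$

Here $\varphi$ is a uniform azimuth, and $dW\ge0$ is the infinite-medium yield as a distribution in the angle $\alpha$ between secondary and primary. Its total mass is the intensity $I_{\rm 1D}$ that the same model gives with all angles set to zero. The term $Q_{\rm alb}\ge0$ is the production that the albedo hadrons would have caused in an infinite medium. It vanishes when nucleon deflection is neglected.

## 4 Results for muons

For $\psi<90^\circ$ put $T=\tan\psi$, and let $t=X/\cos\psi$ be the slant depth. For a weight $u(t)$ define

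$$
M_u(T)=\int_0^\infty u(t)\,S(\psi,t\cos\psi)\,dt .
$$

In 1D, $S$ depends on $t$ alone. A 1D calculation that reproduces the true vertical production therefore predicts $M_u(0)$ in every direction.

**Result 1.** *Assume (3). For every hadronic model and every nonnegative, nondecreasing $u$, the function $M_u(T)$ is convex and nondecreasing in $T\ge0$.*

Indeed, (4) gives

$$
M_u(T)=S_0\big\langle U\big(h(\mathbf e_3+T\mathbf e_1)\big)\big\rangle,\qquad U(s)=\int_0^su\,dt .
$$

The function $U$ is convex and nondecreasing, and $h$ is a maximum of linear functions. Thus $M_u$ is convex. It is even by axial symmetry, and so it is nondecreasing for $T\ge0$.

Neutrinos from meson decay are not attenuated, and their intensity is $I(T)=M_1(T)=Q(\psi)/\cos\psi$. Hence

$$
I(T)\ge I(0). \tag{6}
$$

A 1D calculation that is exact on the vertical is thus a lower limit in all other directions.

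For neutrinos from muon decay, taken as collinear, $u(t)$ is the yield per muon born at depth $t$. Energy loss makes it decrease. Suppose $0\le-u'\le\ell$, and let $\delta_u=M_u(T)-M_u(0)$. Applying Result 1 to $u(0)-u(t)$ and to $\ell t-u(0)+u(t)$ gives

$$
u(0)\,\delta_1-\ell\,\delta_t\le\delta_u\le u(0)\,\delta_1 . \tag{7}
$$

We now allow a general observable,

$$
\Phi=\int_0^\pi d\psi\int_0^\infty dX\,u(\psi,X)\,S(\psi,X),
$$

with a sum over momenta and helicities understood. The known, azimuth-averaged response $u$ may contain muon energy loss, geomagnetic bending, decay angles, the thickness of the production region and oscillations.

Suppose $S$ is measured at $0=\psi_0<\dots<\psi_m=\pi$, with $m\ge2$. Let $\Delta(\psi)$ be the local spacing, and let $\Phi_m$ be computed by interpolating $S$ linearly in $\psi$.

**Result 2.** *Assume (3). For every hadronic model,*

$$
|\Phi-\Phi_m|\le\frac{\|u\|}{4}\int_0^\pi Q\,d\psi
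\le\frac{\|u\|}{4}\sum_i\big[Q(\psi_i)+Q(\psi_{i+1})\big]\tan\frac{\psi_{i+1}-\psi_i}{2}, \tag{8}
$$

*where*

$$
\|u\|=\sup_\psi\Delta^2|u(\psi,0)|+\int_0^\infty\sup_\psi\Delta^2|\partial_Xu|\,dX .
$$

The error is of second order in the spacing, and its bound contains only the data and the response.

For the proof, note that $(h-X)_+$ is the maximum of zero and the sinusoids $\mathbf n(\psi)\cdot\mathbf y_j-X$. Its second derivative in $\psi$ is $-h\,\mathbf 1_{h>X}$ plus positive delta functions at the kinks. Averaging gives

$$
\partial_\psi^2C(\psi,X)\ge-Q(\psi).
$$

Since $C$ is even and periodic in $\psi$, its second derivative integrates to zero over the circle. The total mass of $|\partial_\psi^2C|$ in $(0,\pi)$ is therefore at most $2\int_0^\pi Q\,d\psi$.

On one cell, the interpolation error $e$ of $C$ has $L^1$ norm at most $\Delta^2/8$ times the mass of $|\partial_\psi^2C|$ in that cell. So for every $X$,

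$$
\int_0^\pi\Delta^{-2}|e(\psi,X)|\,d\psi\le\tfrac14\int_0^\pi Q\,d\psi .
$$

Integration by parts gives $\Phi-\Phi_m=\int d\psi\,[\,u(\psi,0)e(\psi,0)+\int e\,\partial_Xu\,dX\,]$, which proves the first inequality.

Finally, $Q=S_0\langle h\rangle$ is convex and homogeneous of degree one in $\mathbf n$. On each cell it therefore obeys

$$
Q(\psi)\le\frac{Q(\psi_i)\sin(\psi_{i+1}-\psi)+Q(\psi_{i+1})\sin(\psi-\psi_i)}{\sin(\psi_{i+1}-\psi_i)} .
$$

Integrating gives the second inequality.

If (3) fails, split $J/\lambda-\mathcal K(J/\lambda)$ into its positive and negative parts $q_\pm$. Then $J=J_+-J_-$, and both spectra $J_\pm=\lambda\sum_j\mathcal K^jq_\pm$ satisfy (3). The first inequality in (8) survives with $Q$ replaced by $Q+2Q_-$, where $Q_-$ is the production due to $J_-$.

## 5 Results for neutrinos

To obtain explicit constants, we follow Lipari (2000) and place the emission in a thin spherical layer, of radius $g$ times that of the Earth. This section applies to neutrinos from meson decay. It applies to those from muon decay when muon energy loss, bending and absorption in the ground are negligible. Otherwise one must use (7) and (8).

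Put $\kappa^2=1-g^{-2}$ and $k=g\kappa$. A detector looking at zenith cosine $x$ sees the intensity $I(T(x))$, where

$$
T(x)=\sqrt{\frac{1-x^2}{k^2+x^2}} .
$$

The all-direction average is $\bar I=\int_0^1I(T(x))\,dx$. Numerical values refer to $\kappa=0.08$, an altitude of 20.5 km.

Without albedo, (5) gives

$$
I(T)=\int\rho(T,\alpha)\,dW,\qquad \rho=\big\langle(\cos\alpha+T\sin\alpha\cos\varphi)_+\big\rangle_\varphi , \tag{9}
$$

where $\rho$ is the fixed-angle distribution of Battistoni et al. and Lipari. Accordingly $\bar I=\int F\,dW$, with $F(\alpha)=\int_0^1\rho\,dx$. For $\alpha\le90^\circ$ and $v=\cot\alpha$,

$$
\rho=\sin\alpha\,[v+G_T(v)],\qquad F=\sin\alpha\,[v+G(v)],\qquad G=\int_0^1G_{T(x)}\,dx .
$$

Here $G_T(v)=\pi^{-1}\big[\sqrt{T^2-v^2}-v\arccos(v/T)\big]$ for $v<T$, and $G_T=0$ otherwise.

Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals with complementary modulus $z=\kappa\sqrt{1+v^2}$. Insert $G_T''=1/(\pi\sqrt{T^2-v^2})$ and substitute $x=\cos\chi\,\sqrt{(1-k^2v^2)/(1+v^2)}$. For $v<1/k$ this gives

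$$
G''(v)=\frac{g}{\pi(1+v^2)}\int_0^{\pi/2}\sqrt{\cos^2\chi+z^2\sin^2\chi}\;d\chi=\frac{g\,\mathbf E}{\pi(1+v^2)} . \tag{10}
$$

For $v\ge1/k$ we have $G=0$. Using $G'(0)=-1/2$ and $d(\mathbf K-\mathbf E)/dz=-\mathbf E/z$, we find

$$
G(v)=\frac g\pi(\mathbf K-\mathbf E)-v\Big[\frac12-\int_0^vG''\,dv'\Big]. \tag{11}
$$

In particular,

$$
T_*\equiv\int_0^1T(x)\,dx=\pi G(0)=2.9151=\tan71.1^\circ .
$$

**Result 3.** *For every hadronic model, with or without albedo, $\bar I\le1.12\,I_{\rm 1D}$. A single emission angle near $50^\circ$ attains $1.111$.*

The proof is at the end of this section. The bound also holds for higher layers, because $T(x)$ decreases with altitude and $\rho$ is nondecreasing in $T$.

Result 3 nearly confirms Naumov's 10% estimate, but it compares 3D and 1D *for the same model*. A 1D model tuned to vertical data reproduces $I(0)$ instead, which is smaller than $I_{\rm 1D}$ by the mean of $\cos\alpha$. The relevant ratio is therefore $\bar I/I(0)$.

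**Result 4.** *Assume no albedo and $\alpha\le90^\circ$, and let $\tau=\int\sin\alpha\,dW\big/\int\cos\alpha\,dW$. Then*

$$
1+\tau\,G(1/\tau)\le\frac{\bar I}{I(0)}\le1+\frac{T_*}{\pi}\,\tau , \tag{12}
$$

*and both bounds are attained for every $\tau$.*

To see this, write $\bar I=\int dW\langle(\cos\alpha+V\sin\alpha)_+\rangle$, where $V=T(x)\cos\varphi$ and the average is over $x$ and $\varphi$. Moving the $W$ integral inside the positive part gives the lower bound, with equality for a single angle. Replacing $V$ by $V_+$ gives the upper bound, with equality for a mixture of $0^\circ$ and $90^\circ$.

Neutrinos emitted at $90^\circ$ contribute to $\bar I$ but not to vertical production at any depth. Vertical data alone therefore give no upper limit on the flux.

Table 1 evaluates (12) with $\tau$ set equal to the tangent of the mean angle.

**Table 1.** Bias of a vertical calibration for $\nu_\mu$ and $\bar\nu_\mu$. The mean angles are from Battistoni et al. (2000). The last column is from Naumov (2002), and its first entry covers 0.2–0.5 GeV.

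| $E_\nu$ (GeV) | mean angle | range (12) | FLUKA/CORT |
|---|---|---|---|
| 0.25–0.5 | 23.8° | 1.15–1.41 | 1.22–1.34 |
| 0.5–1 | 15.6° | 1.06–1.26 | 1.04–1.12 |
| 1–2 | 8.9° | 1.01–1.15 | 0.99–1.01 |

The comparison is only indicative. The published ratios include muon-decay neutrinos and refer to Kamioka, where the primaries are anisotropic. Still, the bias has the size and energy dependence of the discrepancy that was attributed mainly to hadronic models.

A different choice of direction removes most of this model dependence. Define

$$
I_1=I(T_*),\qquad I_2=0.6\,I(\tan47^\circ)+0.4\,I(\tan80^\circ),
$$

with the angles measured at the production layer.

**Result 5.** *Assume no albedo and $\alpha\le90^\circ$. For every angular distribution,*

$$
I_1\le\bar I\le1.11\,I_1,\qquad I_2\le\bar I\le1.025\,I_2 . \tag{13}
$$

*The upper constants cannot be lowered below $1.108$ and $1.021$. No single direction gives a smaller ratio of upper to lower bound than $T_*$ does.*

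About their geometric centres, these intervals are ±5.4% and ±1.3%. For comparison, rescaling a single angle of 23.8° by ±20% changes $\bar I/I(0)$ by −5% and +6%. No change of the forward angular distribution, however large, can move $\bar I/I_2$ by more than 2.5%.

### *Proof of the constants*

The lower bounds in (13) are Jensen's inequality, since $I(T)$ is convex and nondecreasing by (9). For $I_2$, apply it separately to $x<0.4$ and $x>0.4$. Expanding $\sqrt{1-x^2}$ gives

$$
\int_0^{0.4}T\,dx=\operatorname{arsinh}(0.4/k)-0.0379=2.2714 .
$$

The two mean values of $T$ are thus $5.678>\tan80^\circ$ and $1.0728>\tan47^\circ$.

For the upper bounds we use, with $L=\ln(4/z)$,

$$
\pi G(v)\simeq L-1-v\operatorname{arccot}v+\tfrac14\kappa^2\big[(1+v^2)L+v^2-2\big]. \tag{14}
$$

For $z\le1/2$, the standard series gives $\mathbf E=1+\frac12z^2(L-\frac12)+r$ with $0\le r\le z^4L/4$. Hence (10) differs from the $G''$ given by (14) by at most $\kappa^4(2.3+v^2)/\pi$. At $v=0$ the slopes agree and the values differ by less than $10^{-5}$. So (14) gives both $G$ and $G'$ to within $2\times10^{-4}$ for $v\le2.3$, and to within $10^{-3}$ for $v\le4.7$.

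We must show that $D(v)=v+G(v)-cR(v)$ is negative for all $v\ge0$, in three cases:

- **A:** $R=\sqrt{1+v^2}$, with $c=1.12$.
- **B:** $R=v+G_{T_*}$, with $c=1.11$.
- **C:** $R=v+0.6\,G_{\tan47^\circ}+0.4\,G_{\tan80^\circ}$, with $c=1.025$.

Four evaluations suffice.

**Table 2.** Test points, computed from (14).

| case | $v$ | $v+G$ | $1+G'$ | $R$ | $R'$ | $D$ | $D'$ |
|---|---|---|---|---|---|---|---|
| A | 0.85 | 1.4585 | 0.7278 | 1.3124 | 0.6476 | −0.0114 | +0.0025 |
| B | 2.3 | 2.6452 | 0.8776 | 2.3857 | 0.7894 | −0.0029 | +0.0014 |
| C | 0.95 | 1.5322 | 0.7458 | 1.4997 | 0.7293 | −0.0050 | −0.0017 |
| C | 4.7 | 4.8514 | 0.9469 | 4.7487 | 0.9244 | −0.0160 | −0.0006 |

By the integral in (10), $\mathbf E$ increases with $z$, $\mathbf E/z$ decreases, and $1\le\mathbf E\le\pi/2$.

In case A, $D''$ has the sign of $g\mathbf E\sqrt{1+v^2}/\pi-1.12$. This quantity increases with $v$ and vanishes at some $v_1$ between 0.85 and 3.4. On $[0,v_1]$, $D$ is concave and lies below its tangent at 0.85, which is negative there. On $[v_1,1/k]$ it is convex and negative at both ends. For $v\ge1/k$ it is negative because $G=0$.

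Thus $F\le1.12$ for $\alpha\le90^\circ$. For larger angles we use

$$
\rho(T,\alpha)=\cos\alpha+\rho(T,\pi-\alpha), \tag{15}
$$

which gives $F(\alpha)\le F(\pi-\alpha)$. Albedo only lowers $\bar I$, so Result 3 follows.

In cases B and C, divide the $v$ axis at the nodes, which are $T_*$ in case B and $\tan47^\circ$, $\tan80^\circ$ in case C. On each bounded interval $G''$ decreases and $R''$ increases. So $D$ is convex on an initial part of the interval and concave on the rest.

Each test point lies in the concave part, since there $G''\le g/[2(1+v^2)]<cR''$. Its tangent is negative over the whole interval, even allowing for the errors of (14). This settles the concave part.

The convex part is bounded by its end values. These are negative, starting from $D(0)<0$ and proceeding from left to right. Beyond the last node, $D'=1+G'-c<0$. This proves (13). The ratios $(v+G)/R$ in Table 2 give the attained values quoted in Results 3 and 5.

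It remains to show that $T_*$ is optimal. Consider the ratio of the largest to the smallest value of $F/\rho(T,\alpha)$ over $0\le\alpha\le90^\circ$. At $T=T_*$ the smallest value is 1, attained at $\alpha=0$.

For $T<T_*$ the smallest value is still 1 and the largest cannot decrease. For $T>T_*$ the smallest is at most $T_*/T$, the value at $90^\circ$. The largest falls by no more than the same factor, because $\rho(T,\alpha)\le(T/T_*)\rho(T_*,\alpha)$. In neither case does the ratio improve.

### *Albedo, backward emission and anisotropy*

The assumptions of Result 5 can be relaxed as follows.

- Under (3), the lower bounds in (13) hold with albedo and backward emission, by Result 1.
- The upper bounds hold with albedo if $Q_{\rm alb}/\cos\psi$ is added to the intensities on the right, by (5).
- By (15), the difference between $F$ and either estimate is symmetric about $\alpha=90^\circ$. A backward yield $W_{\rm b}$ therefore adds at most $1.12\,(c-1)W_{\rm b}$ to the upper bound.
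- If the primary intensity lies between $J$ and $(1+\varepsilon)J$ in all directions, positivity shows that (13) holds up to a further factor $1+\varepsilon$ on each side.

## 6 Conclusions

Agreement of a 1D calculation with near-vertical muon data cannot establish a low AN flux. For meson-decay neutrinos it establishes a lower limit, and (12) gives the sharp range of the shortfall. For typical production angles this range is comparable to the deficit of CORT.

Inclined data can replace the model of production angles. One direction, optimally at 71°, fixes the all-direction flux to ±5.4%, and two directions fix it to ±1.3%. With more directions, (8) controls general observables, including those affected by muon energy loss and the thickness of the atmosphere. These are guarantees over whole classes of hadronic models, which varying a given Monte Carlo model does not provide.

We have not produced a new flux table, and the percentages above concern only the angular extrapolation. They assume a layer of known altitude and isotropic primaries, so they apply most directly to the downward flux at high geomagnetic latitudes. Measurement errors, the kaon fraction and strongly anisotropic cutoffs must be treated separately. Applying the bounds will require inclined muon measurements through the production region.
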